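\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\tG}{\tilde G}
\newcommand{\tT}{\tilde T}
\newcommand{\tN}{\tilde N}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Triality and fields of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groups of type $D_4$ and trialitarian algebras are classified by torsors
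under $G=\PGO_8^+\rtimes\Sym_3$. We prove that the field of invariants of
$G$ on two or more copies of $\mathfrak{so}_8$ is purely transcendental
over any field of characteristic not $2$, and that the classifying space
of $G$ is stably rational in every characteristic. In characteristic
not $2$, all trialitarian algebras over infinite fields occur in one
family with $24$ free parameters.
\end{abstract}
\maketitle

\section{Introduction}

The automorphism group of the split adjoint group of type $D_4$ is
\[
G=\PGO_8^+\rtimes\Sym_3 .
\]
Its torsors over a field $F$ classify the adjoint groups of type $D_4$.
In characteristic not $2$ they also classify trialitarian algebras, which
are algebras of degree $8$ with involution over a cubic \'etale algebra,
tied to their Clifford algebra by an additional isomorphism
\cite[Ch.~X]{KMRT}. Knus and Tignol \cite{KT} studied a finite analogue,
the octic \'etale algebras classified by the Weyl group $W(D_4)$. Over an
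infinite field of characteristic not $2$ these are all given by a
polynomial $x^8+ax^6+bx^4+cx^2+e^2$, with no equation among the
parameters. We ask whether trialitarian algebras themselves admit such a
description. The precise question is Noether's problem for $G$: if
$\g=\mathfrak{so}_8$ and $r\geq2$, is the field of invariants
$F(\g^r)^G$ purely transcendental over $F$?

For $\PGL_n$ the corresponding field is the centre of the generic division
algebra of degree $n$. It is rational for $n\leq5$ by Procesi
\cite{Procesi}, Formanek \cite{For3,For4} and Belmans \cite{Belmans}, and
stably rational for $n=7$ by Bessenrodt and Le Bruyn \cite{BLB}. For
algebras of degree $8$ with involution, Saltman and Tignol \cite{ST}
proved retract rationality. A generic trialitarian algebra was constructed
by Knus, Parimala and Sridharan \cite{KPS}, who also described it by
invariants of $G$. To our knowledge, not even retract rationality had been
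established for $G$.

We show that $F(\g^r)^G$ is purely transcendental over $F$ for all
$r\geq2$ if the characteristic is not $2$ (Theorem~\ref{thm:main}). In any
characteristic, the field of invariants of every generically free
representation of $G$ is stably rational (Theorem~\ref{thm:stable}). The
proof compares $G$ with $\tG=\Spin_8\rtimes\Sym_3$, but not through the
isogeny $\tG\to G$, which only yields trialitarian algebras with trivial
Brauer class. We use instead the similarity between the root lattice and
the weight lattice of $D_4$. It identifies the generic tori of the two
groups, after an outer automorphism of $W(D_4)\rtimes\Sym_3$ which
exchanges triality with the cubic resolvent of a quartic. The argument
needs the cubic algebra to vary, and it does not settle the problem for
the connected group $\PGO_8^+$.

Section~\ref{sec:torsors} collects standard facts on fields of invariants.
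In Section~\ref{sec:lattices} we describe the similarity with Hurwitz
quaternions, which are used in \cite[\S4]{KT} to describe triality.
Section~\ref{sec:tori} contains the comparison of $G$ with $\tG$. Passing
to the normalizer of a torus is the method of Procesi and Formanek; for
its use with the projective orthogonal and symplectic groups, which also
share a lattice, see Saltman \cite{SaltmanInv} and Beneish \cite{Beneish}.
In Section~\ref{sec:slice} we compute a field of invariants of $\tG$. The
slice used there comes from the classical fact that two general elements
of an Albert algebra generate a subalgebra of dimension $9$. Earlier
rationality results for $F_4$ are due to Bogomolov \cite{Bogomolov} and to
Iltyakov and Shestakov \cite{IS}. The main theorems are proved in
Section~\ref{sec:main}. The last section gives the generic family and its
consequences for lifting and approximation.

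\section{Torsors and fields of invariants}
\label{sec:torsors}

Unless stated otherwise, $F$ is an arbitrary field. A separable closure of
a field $K$ is written $K_s$. Algebraic groups are smooth and affine. If
a group $B$ acts on a geometrically integral variety $X$, then $F(X)^B$ is
the field of rational functions fixed by $B(F_s)$. A field extension is
\emph{rational} if it is purely transcendental. Two extensions of $F$ are
\emph{stably isomorphic} if they become isomorphic after finitely many
variables are adjoined to each. An extension stably isomorphic to $F$ is
\emph{stably rational}.

The action is \emph{generically free} if the scheme-theoretic stabilizers
are trivial on a dense open set. A dense open subset of $X$ is then a
$B$-torsor over a variety with function field $K=F(X)^B$, see
\cite[\S4]{BF}. Its generic fibre is the \emph{generic torsor} of $X$.

Let $P$ be a $B$-torsor over an extension $K$ of $F$. We write ${}^PZ$ for
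the twist by $P$ of a quasi-projective $B$-variety $Z$. If $A$ is a normal
subgroup of $B$, the twisted group ${}^PA$ acts on ${}^PZ$. By Hilbert's
Theorem~90, the twist of a representation is a $K$-vector space.

\begin{prop}\label{prop:twist}
Let $A$ be a normal subgroup of $B$. Suppose that $B/A$ acts generically
freely on $Y$, and let $K=F(Y)^{B}$. If the generic torsor of $Y$ lifts to
a $B$-torsor $P$ over $K$, then for every $B$-variety $Z$
\[
F(Y\times Z)^B\simeq K({}^PZ)^{{}^PA}\qquad\text{over $K$.}
\]
\end{prop}

\begin{proof}
Let $\bar P=P/A$ be the generic torsor, so that $F(Y\times Z)$ is the
function field of $\bar P\times_KZ_K$. Choose $p\in P(K_s)$, with image
$\bar p$ in $\bar P$. Over $K_s$ the point $\bar p$ identifies $\bar P$
with $B/A$. Restriction to $\{\bar p\}\times Z$ therefore identifies the
$B$-invariant rational functions on $(\bar P\times Z)_{K_s}$ with
$K_s(Z)^A$. It carries the Galois action to the action twisted by the
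cocycle of $p$. Taking Galois invariants gives the claim.
\end{proof}

The case $A=1$ yields the ``no-name lemma'', see \cite[\S3]{CTS}.

\begin{cor}\label{cor:noname}
Suppose that $B$ acts generically freely on $Y$. Let $Z$ be a
representation of $B$, or the hyperplane $\ell=1$ in a representation,
where $\ell$ is a nonzero invariant linear form. Then $F(Y\times Z)^B$ is
rational over $F(Y)^B$, of transcendence degree $\dim Z$. In particular,
any two generically free representations of $B$ have stably isomorphic
fields of invariants.
\end{cor}

Let $H$ be a subgroup of $B$. An $H$-stable subvariety $Y$ of a
$B$-variety $X$ is an \emph{$H$-slice} if $B\times^HY\to X$ is an open
immersion. For any $B$-variety $Z$ we have
$(B\times^HY)\times Z\simeq B\times^H(Y\times Z)$, hence
\begin{equation}\label{eq:slice}
F(X\times Z)^B\simeq F(Y\times Z)^H .
\end{equation}
Moreover $B$ acts generically freely on $X\times Z$ if $H$ does so on
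$Y\times Z$.

\section{The lattices of $D_4$}
\label{sec:lattices}

We identify the Euclidean space $\mathbb R^4$ with the quaternions
$\mathbb H$, the standard basis $(e_1,e_2,e_3,e_4)$ being $(1,i,j,k)$. The
root system of type $D_4$ is
\[
\Phi=\{\pm e_a\pm e_b\mid a\neq b\}.
\]
Let $\Lambda_r$ be the root lattice. Its dual, the weight lattice
$\Lambda_w$, is the order of Hurwitz quaternions. All elements of
$\Lambda_w$ have integral norm, where by norm we mean squared length. The
elements of norm $2$ are the $24$ roots. Those of norm $1$ form the group
\[
\mathbb H^1=\{\pm e_a\}\cup
\{\tfrac12(\pm e_1\pm e_2\pm e_3\pm e_4)\}
\]
of order $24$, which generates $\Lambda_w$. They are the weights of the
vector representation and of the two half-spin representations of
$\Spin_8$. The two lattices have the same group of isometries
\[
W=\Aut(\Phi)=W(D_4)\rtimes\Sym_3,
\]
which is the Weyl group of type $F_4$ and has order $1152$. The next
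statement is a form of the classical symmetry between the long and the
short roots of $F_4$.

\begin{prop}\label{prop:similarity}
Let $s$ be left multiplication by $1+i$.\\
1) We have $s(\mathbb H^1)=\Phi$ and $s(\Lambda_w)=\Lambda_r$.\\
2) The formula $\psi(w)=sws^{-1}$ defines an automorphism $\psi$ of $W$.
\end{prop}

\begin{proof}
The map $s$ is injective, sends $\Lambda_w$ into itself and doubles norms.
Hence $s(\mathbb H^1)=\Phi$, and 1) follows by passing to the lattices
generated. Since $s$ is a similarity, it conjugates the isometry group of
$\Lambda_w$ onto that of $\Lambda_r$.
\end{proof}

\begin{remark}\label{rem:etale}
Each of the sets $\mathbb H^1$ and $\Phi$ is the union of three frames,
a frame being an orthogonal basis together with its negative. A
$W$-torsor therefore defines two cubic \'etale algebras. The one attached
to $\mathbb H^1$ is split exactly when the torsor comes from $W(D_4)$. In
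that case the three frames of $\mathbb H^1$ give a trialitarian triple
$(S/S_0,S'/S_0',S''/S_0'')$ in the sense of \cite{KT}. The frames of
$\Phi$ correspond to the partitions of $\{1,2,3,4\}$ into two pairs, so
the second algebra is then the cubic resolvent of $S_0$. The automorphism
$\psi$, whose square is inner, exchanges the two cubic algebras. In
particular it does not preserve $W(D_4)$. This is why we work with the
whole of $G$.
\end{remark}

\section{Triality and maximal tori}
\label{sec:tori}

\subsection{The groups $G$ and $\tG$}
Let $G=\PGO_8^+\rtimes\Sym_3$, where $\PGO_8^+$ is split and $\Sym_3$
preserves a pinning with maximal torus $T$. Let $N$ be the normalizer of
$T$ in $G$. The character lattice of $T$ is $\Lambda_r$, and $N/T=W$. The
Lie algebra of $G$ decomposes under $N$ as
\begin{equation}\label{eq:roots}
\g=\lt\oplus R,
\end{equation}
where $\lt$ is the Lie algebra of $T$ and $R$ is the sum of the root
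spaces.

Let $M$ be the algebra of $3\times3$ matrices over $F$. By the first Tits
construction, the split Albert algebra is $J=M\oplus M\oplus M$, with unit
$(1,0,0)$ and cubic norm
\begin{equation}\label{eq:norm}
(a_0,a_1,a_2)\mapsto\det a_0+\det a_1+\det a_2-\tr(a_0a_1a_2).
\end{equation}
The first summand is a subalgebra, on which the circle product is
$a\circ b=ab+ba$. Let $L$ be its subalgebra of diagonal matrices, and let
$Y$ be its subspace of matrices with zero diagonal. The orthogonal
complement of $L$ for the trace form is
\[
V=Y\oplus M\oplus M .
\]
We use the following facts; see \cite[Ch.~IX]{KMRT}, and
\cite{Alsaody,GPR} for arbitrary characteristic.
\begin{enumerate}
\item[(a)] The group $\Aut(J)$ consists of the linear automorphisms which
preserve the norm and the unit. It is split simple of type $F_4$.
\item[(b)] The stabilizer $\tG$ of $L$ in $\Aut(J)$ is
$\Spin_8\rtimes\Sym_3$. The three Peirce spaces $V_1,V_2,V_3$, whose
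direct sum is $V$, are the vector and half-spin representations of
$\Spin_8$. They are permuted by $\Sym_3$.
\end{enumerate}
Torsors under $\tG$ classify twisted compositions of rank $8$
\cite[\S36]{KMRT}.

Let $\tT$ be a split maximal torus of $\Spin_8$, and let $\tN$ be its
normalizer in $\tG$. We write $\tg$ and $\tilde\lt$ for the Lie algebras
of $\tG$ and $\tT$. The character lattice of $\tT$ is $\Lambda_w$, and
$\tN/\tT=W$. Comparing orders of Weyl groups, we see that $\tN$ is also
the normalizer of $\tT$ in $\Aut(J)$. By (b), the weights of $V$ are the
elements of $\mathbb H^1$, each with multiplicity one.

\subsection{Comparison of the normalizers}
We need the following theorem of Gille \cite{Gille} and Raghunathan
\cite{Raghunathan}. Let $T_0$ be a maximal torus in a Borel subgroup of a
quasi-split semisimple group over a field $K$, and let $N_0$ be its
normalizer. Then $H^1(K,N_0)\to H^1(K,N_0/T_0)$ is surjective.

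\begin{prop}\label{prop:lift}
Every $W$-torsor over an extension $K$ of $F$ lifts to an $N$-torsor and
to an $\tN$-torsor.
\end{prop}

\begin{proof}
For $\tN$, apply the theorem to the split group $\Aut(J)$. For $N$, write
a cocycle as $\gamma\mapsto w_\gamma\sigma_\gamma$ with
$w_\gamma\in W(D_4)$ and $\sigma_\gamma\in\Sym_3$. Then $w$ is a cocycle
in the Weyl group of the quasi-split group ${}^\sigma\PGO_8^+$. Up to
equivalence it lifts to a cocycle $n$ in the normalizer of ${}^\sigma T$,
and $\gamma\mapsto n_\gamma\sigma_\gamma$ is the required cocycle in $N$.
\end{proof}

For a representation $U$ of $W$, let $U^\psi$ be the same space with $w$
acting as $\psi(w)$.

\begin{thm}\label{thm:comparison}
Let $U$ be a faithful representation of $W$. Let $V'$ be any
representation of $\tN$ whose weights are the elements of $\mathbb H^1$,
each with multiplicity one. The actions of $N$ on $U\oplus R$ and of $\tN$
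on $U^\psi\oplus V'$ are generically free, and
\[
F(U\oplus R)^N\simeq F(U^\psi\oplus V')^{\tN}.
\]
\end{thm}

\begin{proof}
The group $W$ acts generically freely on $U$. The tori act generically
freely on $R$ and on $V'$, because the weights generate their character
lattices. This proves the first claim.

The representations $U$ and $U^\psi$ have the same field of invariants
$K$. If the generic torsor of $U$ is given by
$\xi\colon\Gal(K_s/K)\to W$, that of $U^\psi$ is given by
$\psi^{-1}\circ\xi$. Lift them to an $N$-torsor $P$ and an $\tN$-torsor
$\tilde P$ by Proposition~\ref{prop:lift}. By
Proposition~\ref{prop:twist}, the fields to be compared are
\[
K({}^PR)^{{}^PT}\qquad\text{and}\qquad
K({}^{\tilde P}V')^{{}^{\tilde P}\tT}.
\]
The character module of ${}^PT$ is $\Lambda_r$ with Galois action $\xi$.
That of ${}^{\tilde P}\tT$ is $\Lambda_w$ with Galois action
$\psi^{-1}\circ\xi$. By Proposition~\ref{prop:similarity}, $s$ is an
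isomorphism between these modules, and so it identifies the two $K$-tori.
Since $s(\mathbb H^1)=\Phi$, the representations ${}^PR$ and
${}^{\tilde P}V'$ of this torus have the same weights with the same
multiplicities. They are isomorphic over $K_s$, hence over $K$ by the
Noether--Deuring theorem. Their fields of invariants are therefore
isomorphic.
\end{proof}

The proof does not require an isomorphism between the groups $N$ and
$\tN$. It only uses that the generic torsors lift to both.

\subsection{Regular elements}
In this subsection the characteristic is not $2$. By Minkowski's lemma on
reduction modulo an odd prime, $W$ acts faithfully on $\lt$ and on
$\tilde\lt$. Let $\lt^\circ$ and $\tilde\lt^\circ$ be the dense open sets
on which it acts freely. The isomorphism of tori defined by $s$ induces an
isomorphism of representations of $W$,
\begin{equation}\label{eq:cartan}
\tilde\lt\simeq\lt^\psi .
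\end{equation}

\begin{prop}\label{prop:chevalley}
The set $\lt^\circ$ is an $N$-slice in $\g$. The set $\tilde\lt^\circ$ is
an $\tN$-slice in $\tg$, and also in the Lie algebra of $\Aut(J)$.
\end{prop}

\begin{proof}
The argument is the same in the three cases. Let $x\in\lt^\circ$ be a
geometric point. No reflection fixes $x$, so $d\alpha(x)\neq0$ for every
root $\alpha$. Hence $[\g,x]\oplus\lt=\g$, which shows that
$G\times^N\lt^\circ\to\g$ is \'etale. It also follows that $T$ is the
identity component of the centralizer of $x$. Thus $gx\in\lt^\circ$
implies $g\in N$, and the map is injective on geometric points. It is
therefore an open immersion.
\end{proof}

The comparison also holds for individual torsors. Let $K$ be an extension
of $F$ and let $a\in(\lt^\circ/W)(K)$. Consider pairs $(P,x)$, where $P$
is a $G$-torsor over $K$ and $x\in{}^P\g$. We say that the pair has
\emph{type $a$} if $x$ lies over $a$ for the $G$-invariant map
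$G\times^N\lt^\circ\to\lt^\circ/W$. Types for $\tG$ are defined in the
same way. By \eqref{eq:cartan}, $a$ corresponds to a point $\tilde a$ of
$\tilde\lt^\circ/W$.

\begin{prop}\label{prop:pairs}
The isomorphism classes of pairs of type $a$ for $G$ are in bijection with
the isomorphism classes of pairs of type $\tilde a$ for $\tG$.
\end{prop}

\begin{proof}
The fibre of $\lt^\circ$ over $a$ is a $W$-torsor $\xi$. An element of
${}^P\g$ is an equivariant map $P\to\g_K$. By
Proposition~\ref{prop:chevalley}, a pair of type $a$ thus amounts to an
$N$-torsor with an equivariant map to $\xi$. Such objects exist by
Proposition~\ref{prop:lift}, so $H^1(K,{}^\xi T)$ acts simply transitively
on their isomorphism classes. The same holds for $\tG$, and $s$ identifies
the two twisted tori.
\end{proof}

The bijection depends on the choice of a base point on each side. Over an
infinite field every $G$-torsor occurs in some pair. In this sense every
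trialitarian algebra, whatever its Brauer class, comes from a twisted
composition together with a derivation.

\section{Triality and $3\times3$ matrices}
\label{sec:slice}

The field $F$ is again arbitrary. We construct a slice for the action of
$\tG$ on $V$.

\subsection{A subgroup of $\tG$}
The following maps preserve the norm \eqref{eq:norm}, the unit and the
subalgebra $L$:
\begin{align*}
(a_0,a_1,a_2)&\mapsto(a_0,\;a_1h^{-1},\;ha_2),&&h\in\SL_3,\\
(a_0,a_1,a_2)&\mapsto(ga_0g^{-1},\;ga_1g^{-1},\;ga_2g^{-1}),
&&g\in\PGL_3\text{ monomial},\\
\theta\colon(a_0,a_1,a_2)&\mapsto(a_0^t,\;a_2^t,\;a_1^t).
\end{align*}
Let $D$ be the diagonal torus of $\PGL_3$. The maps of the last two kinds
generate a group $\bar H$, an extension of
$\Sym_3\times\langle\theta\rangle$ by $D$, which acts faithfully on $Y$.
It normalizes the copy of $\SL_3$ in the first line, with
$\theta h\theta=(h^t)^{-1}$. We obtain a subgroup
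\[
H=\SL_3\rtimes\bar H\subset\tG
\]
of dimension $10$, which stabilizes $Y$. Let $\h$ be its Lie algebra. From
now on $\tT$ is the product of $D$ and the diagonal torus of $\SL_3$.

\begin{prop}\label{prop:stabilizer}
The scheme-theoretic stabilizer of $Y$ in $\tG$ is $H$.
\end{prop}

\begin{proof}
Call the stabilizer $H_1$. The weights of $Y$ are three vectors of norm
$1$ with sum zero, together with their negatives. They form a regular
hexagon in a plane $\Pi$. Since $\SL_3$ acts trivially on $Y$, its six
roots lie in $\Pi^\perp$. They are the only roots in that plane, because
$\Phi$ is simply laced.

Let $\alpha$ be any other root. It is not orthogonal to $\Pi$, and the
representations $V_i$ are minuscule. So there is a weight $\beta$ of $Y$
with $(\beta,\alpha)=-1$, and a root vector for $\alpha$ maps the weight
space of $\beta$ onto that of $\beta+\alpha$. Now
$(\beta,\beta+\alpha)=0$, so $\beta+\alpha$ is not in the hexagon. The
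root vector therefore does not stabilize $Y$. The Lie algebra of $H_1$
contains $\h$ and is stable under $\tT$, hence it equals $\h$. Thus $H_1$
is smooth and has the same identity component as $H$.

By the conjugacy of maximal tori, it remains to show that a geometric
point $n$ of $H_1$ which normalizes $\tT$ lies in $H$. Let $w\in W$ be its
image. It preserves the hexagon and the six roots in $\Pi^\perp$. The
group $\bar H$ normalizes $\tT$ and induces all twelve symmetries of the
hexagon, so we may assume that $w=1$ on $\Pi$. Using the Weyl group of
$\SL_3$, we may further assume that $w=\pm1$ on $\Pi^\perp$.

Suppose that the sign is $-1$, and let $\lambda$ be a weight of
$M\oplus M$. Its projection to $\Pi^\perp$ is a minuscule weight of
$\SL_3$ and has norm $2/3$. Its projection to $\Pi$ thus has norm $1/3$.
Then $\lambda+w\lambda\in\Lambda_w$ has norm $4/3$, which is impossible.
Hence $w=1$ and $n\in\tT$.
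\end{proof}

For $y=(y_{ab})\in Y$ we set
\begin{gather*}
p_1=y_{23}y_{32},\qquad p_2=y_{31}y_{13},\qquad p_3=y_{12}y_{21},\\
u=y_{12}y_{23}y_{31},\qquad v=y_{21}y_{32}y_{13},
\end{gather*}
so that $uv=p_1p_2p_3$. Let $Y^\circ\subset Y$ be the $H$-stable open set
where $u\neq v$.

\begin{prop}\label{prop:Yslice}
The set $Y^\circ$ is an $H$-slice for the action of $\tG$ on $V$.
\end{prop}

\begin{proof}
Let $C$ be a commutative $F$-algebra and let $y\in Y^\circ(C)$. In terms
of the matrix units $E_{ab}$, the Peirce components of $y$ are
\[
y_1=y_{23}E_{23}+y_{32}E_{32},\quad
y_2=y_{31}E_{31}+y_{13}E_{13},\quad
y_3=y_{12}E_{12}+y_{21}E_{21}.
\]
We have $y_1\circ y_2=y_{13}y_{32}E_{12}+y_{23}y_{31}E_{21}$. The
determinant of $(y_3,\,y_1\circ y_2)$ in the basis $(E_{12},E_{21})$ is
the unit $u-v$. By cyclic symmetry, the six elements $y_a$ and
$y_a\circ y_b$, $a\neq b$, form a basis of $Y\otimes C$.

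An element $g\in\tG(C)$ preserves the circle product and, locally on $C$,
permutes the Peirce spaces. If $gy\in Y^\circ(C)$, then $g$ stabilizes
$Y\otimes C$, so $g\in H(C)$ by Proposition~\ref{prop:stabilizer}. Hence
$\tG\times^HY^\circ\to V$ is a monomorphism. Both sides are smooth of
dimension $28-10+6=24$. The map is therefore \'etale, and an \'etale
monomorphism is an open immersion.
\end{proof}

\subsection{Invariants of $\tG$}

\begin{prop}\label{prop:H}
The group $H$ acts generically freely on $V$, and $F(V)^H$ is rational
over $F$.
\end{prop}

\begin{proof}
The torus $D$ acts generically freely on $Y$, and the invariant Laurent
monomials give $F(Y)^D=F(p_1,p_2,p_3,u)$. The element $\theta$ fixes the
$p_a$ and exchanges $u$ and $v$. The group $\Sym_3$ permutes the $p_a$ and
fixes $u+v=\det y$. Thus $\bar H/D$ acts faithfully on $F(Y)^D$, and
$\bar H$ acts generically freely on $Y$. The fixed field of $\theta$ in
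$F(Y)^D$ is $F(p_1,p_2,p_3,u+v)$, hence
\[
F(Y)^{\bar H}=F(p_1+p_2+p_3,\;p_1p_2+p_2p_3+p_3p_1,\;p_1p_2p_3,\;u+v).
\]
This field is rational of transcendence degree $4$.

On pairs of invertible matrices, the map
\[
(a_1,a_2)\mapsto(z,\mu,\nu)=(a_1a_2,\;\det a_1,\;\det a_2)
\]
is an $\SL_3$-torsor over the variety $\det z=\mu\nu\neq0$. In particular
$H$ acts generically freely on $V$. A monomial $g$ acts on this variety by
conjugating $z$, and $\theta$ acts by $(z,\mu,\nu)\mapsto(z^t,\nu,\mu)$.
Let $Z$ be the hyperplane $\tr z=1$ in the representation $M\oplus F^2$ of
$\bar H$ given by the same formulas. Put
\[
(z',\mu',\nu')=(\tr z)^{-1}(z,\mu,\nu)\in Z .
\]
The equation $\det z=\mu\nu$ becomes $\tr z=\mu'\nu'/\det z'$, so this is
an $\bar H$-equivariant birational map onto $Z$. Therefore
$F(V)^H=F(Y\times Z)^{\bar H}$, which is rational over $F(Y)^{\bar H}$ by
Corollary~\ref{cor:noname}.
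\end{proof}

\begin{thm}\label{thm:spin}
The group $\tG$ acts generically freely on $V\oplus\tg$, and
$F(V\oplus\tg)^{\tG}$ is rational over $F$, of transcendence degree $24$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:Yslice} and \eqref{eq:slice}, it suffices to
consider the action of $H$ on $Y^\circ\times\tg$. Let $\boldsymbol\mu_3$
be the centre of $\SL_3$. It is a diagonalizable group scheme, normal in
$H$ and central in the identity component of $H$. Its fixed space in $V$
is $Y$, and the sum of its other weight spaces is $M\oplus M$.

Let $y$ be a geometric point of $Y^\circ$. The differential of the open
immersion in Proposition~\ref{prop:Yslice} shows that $x\mapsto xy$
induces an isomorphism $\tg/\h\to V/Y$. This isomorphism is
$\boldsymbol\mu_3$-equivariant. It follows that $\tg=\h\oplus\mathfrak m$,
where $\mathfrak m$ is the sum of the nontrivial weight spaces of
$\boldsymbol\mu_3$. The decomposition is $H$-stable, and
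\[
Y^\circ\times\mathfrak m\to Y^\circ\times(M\oplus M),\qquad
(y,x)\mapsto(y,xy),
\]
is an $H$-equivariant isomorphism. Thus $Y^\circ\times\tg$ is
$H$-isomorphic to a dense open subset of $V\times\h$. We conclude by
Proposition~\ref{prop:H} and Corollary~\ref{cor:noname}.
\end{proof}

\section{Trialitarian invariants}
\label{sec:main}

\begin{thm}\label{thm:main}
Let $F$ be a field of characteristic not $2$, and let
$G=\PGO_8^+\rtimes\Sym_3$ act on its Lie algebra $\g=\mathfrak{so}_8$.\\
1) The field $F(\lt\oplus R)^N$ is rational over $F$, of transcendence
degree $24$.\\
2) For every $r\geq2$ the action of $G$ on $\g^r$ is generically free, and
$F(\g^r)^G$ is rational over $F$, of transcendence degree $28(r-1)$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:comparison} with $U=\lt$ and $V'=V$. By
\eqref{eq:cartan} and Proposition~\ref{prop:chevalley} we get
\[
F(\lt\oplus R)^N\simeq F(\tilde\lt\oplus V)^{\tN}\simeq
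F(\tg\oplus V)^{\tG}.
\]
So 1) follows from Theorem~\ref{thm:spin}. By
Proposition~\ref{prop:chevalley} and \eqref{eq:roots},
\[
F(\g^r)^G\simeq F(\lt\oplus\g^{r-1})^N
=F\bigl((\lt\oplus R)\oplus(\lt\oplus\g^{r-2})\bigr)^N .
\]
Since $N$ acts generically freely on $\lt\oplus R$, claim 2) follows from
1) and Corollary~\ref{cor:noname}.
\end{proof}

\begin{cor}
Let $\mathfrak f$ be the Lie algebra of the split group $\Aut(J)$ of type
$F_4$. In characteristic not $2$, the field $F(\mathfrak f^r)^{\Aut(J)}$
is rational over $F$ for every $r\geq2$.
\end{cor}

\begin{proof}
Let $V'$ be the sum of the short root spaces of $\mathfrak f$. It is a
direct summand of $\mathfrak f$ as a representation of $\tN$. As above,
the field is rational over $F(\tilde\lt\oplus V')^{\tN}$, which is
isomorphic to $F(\lt\oplus R)^N$ by Theorem~\ref{thm:comparison}.
\end{proof}

In characteristic $2$ the action of $W$ on $\lt$ is not faithful. We
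replace regular elements by a theorem of Chevalley and Grothendieck: the
variety of maximal tori of a connected reductive group over any field is
rational \cite[Exp.~XIV, Th.~6.1]{SGA3}.

\begin{thm}\label{thm:stable}
Let $F$ be any field. For every generically free representation $E$ of
$G$, the field $F(E)^G$ is stably rational over $F$.
\end{thm}

\begin{proof}
Let $P$ be the generic torsor of $E$. By \eqref{eq:slice} and
Proposition~\ref{prop:twist}, the field $F(E)^N=F(E\times G/N)^G$ is the
function field of ${}^P(G/N)$ over $F(E)^G$. This is the variety of
maximal tori of ${}^P\PGO_8^+$, so $F(E)^N$ is rational over $F(E)^G$. In
the same way $F(V\oplus\tg)^{\tN}$ is rational over
$F(V\oplus\tg)^{\tG}$, hence over $F$ by Theorem~\ref{thm:spin}.

Let $U$ be the regular representation of $W$. By
Corollary~\ref{cor:noname} and Theorem~\ref{thm:comparison}, the fields
\[
F(E)^N,\qquad F(U\oplus R)^N,\qquad F(U^\psi\oplus V)^{\tN},\qquad
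F(V\oplus\tg)^{\tN}
\]
are stably isomorphic. The claim follows.
\end{proof}

\section{Families of trialitarian algebras}

We now translate the results into statements on $G$-torsors, that is, on
adjoint groups of type $D_4$ or, in characteristic not $2$, on
trialitarian algebras. The passage from rationality to lifting and
approximation goes back to Saltman \cite{SaltmanRetract}.

\begin{thm}\label{thm:family}
There are a nonempty open subset $\Omega$ of an affine space
$\mathbb A^n_F$ and a $G$-torsor over $\Omega$ with the following
property. For every infinite extension $K$ of $F$ and every $G$-torsor $P$
over $K$, the points of $\Omega(K)$ with fibre isomorphic to $P$ are
Zariski dense. In characteristic not $2$ one can take $n=24$.
\end{thm}

\begin{proof}
In characteristic not $2$, let $X=G\times^N(\lt^\circ\times R)$. This is
an equivariant vector bundle over an open subset of $\g$, and
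$F(X)^G=F(\lt\oplus R)^N$. In characteristic $2$, let $X$ be the sum of a
generically free representation and a sufficiently large trivial one. In
both cases the action is generically free and $F(X)^G$ is rational, by
Theorems~\ref{thm:main} and~\ref{thm:stable}. So a dense open subset $X'$
of $X$ is a $G$-torsor over an open subset $\Omega$ of $\mathbb A^n_F$.

The twist ${}^PX$ is a vector bundle over an open subset of a $K$-vector
space. Hence the $K$-points of ${}^PX'$ are dense. The morphism
\begin{equation}\label{eq:isom}
{}^PX'\to\Omega_K
\end{equation}
is smooth and surjective. Its fibre over $\omega\in\Omega(K)$ is the
variety of isomorphisms between $P$ and the fibre of $X'$ at $\omega$. The
image of ${}^PX'(K)$ is thus the set in the statement, and it is dense.
\end{proof}

\begin{cor}
1) Let $C$ be a commutative semilocal $F$-algebra whose residue fields
$K_1,\dots,K_m$ are infinite. The map $H^1(C,G)\to\prod_iH^1(K_i,G)$ is
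surjective.\\
2) Let $K$ be an extension of $F$, and let $K_1,\dots,K_m$ be its
completions at pairwise inequivalent nontrivial absolute values. The map
$H^1(K,G)\to\prod_iH^1(K_i,G)$ is surjective.\\
3) Over an infinite extension $K$ of $F$, any finitely many $G$-torsors
are fibres at rational points of a single $G$-torsor over an open subset
of $\mathbb A^1_K$.
\end{cor}

\begin{proof}
In each case represent the given torsors by points $\omega_i$ of $\Omega$.
For 1), lift the $\omega_i$ to a point of $\mathbb A^n(C)$ by the Chinese
remainder theorem. This point lies in $\Omega(C)$, since all its
reductions lie in $\Omega$.

For 2), the morphism \eqref{eq:isom} is smooth, hence open on
$K_i$-points. All points of $\Omega(K_i)$ near $\omega_i$ therefore have
isomorphic fibres. We conclude by weak approximation in $\mathbb A^n$.

For 3), choose by interpolation a morphism
$\mathbb A^1_K\to\mathbb A^n_K$ which takes the values $\omega_i$ at
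distinct rational points, and pull the family back.
\end{proof}

\end{document}
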